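\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\aPic}{\widehat{\operatorname{Pic}}_{\RR}}
\newcommand{\Prep}{\operatorname{Prep}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title[The dynamical obstruction to the Dirichlet property]
{A short proof of the dynamical obstruction\\ to the Dirichlet property}
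\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Moriwaki proved that the canonical compactification of an ample
divisor fails the Dirichlet property when the preperiodic points accumulate
along a whole subvariety of positive dimension. We deduce their theorem from
the fact that an effective principal adelic divisor is zero. The proof needs
neither heights nor the algebraicity of preperiodic points, and it allows
ampleness to be weakened to non-triviality. As a complement, we characterize
the Dirichlet property of polarized dynamical systems on normal varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field $K$ and a geometrically integral projective variety $X$ of
positive dimension over $K$. An adelic arithmetic $\RR$-Cartier divisor
$\overline D$ of $C^0$-type on $X$ has the \emph{Dirichlet property} when it
can be made effective by adding a principal divisor $\widehat{(s)}$, with
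$s\in\Rat(X)^\times\otimes\RR$. Moriwaki \cite{MoD} asked whether
pseudo-effectivity is enough for this. On $\Spec K$ the question comes down to
Dirichlet's unit theorem. The answer is also affirmative for numerically
trivial divisors \cite{MoD,MoAdel} and for toric ones \cite{BMPS}.

Chen and Moriwaki \cite{CM} found counterexamples in dynamics. They start from
a surjective $K$-morphism $f:X\to X$ and an $\RR$-Cartier divisor $D$ with
$f^*D=dD+(\varphi)$, where $d>1$ is real and
$\varphi\in\Rat(X)^\times\otimes\RR$. The \emph{canonical compactification} of
$D$ is the adelic divisor $\overline D$ over $D$ characterized by
\begin{equation}\label{eq:can}
f^*\overline D=d\,\overline D+\widehat{(\varphi)}.
\end{equation}
It is nef when $D$ is ample, but we shall use nothing about it except
\eqref{eq:can}. The purpose of this paper is to simplify the proof of their
main theorem, in its full form \cite[Theorem~3.4]{CM}.

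\begin{Theorem}[Chen--Moriwaki; cf.\ Theorem~\ref{thm:general}]
\label{thm:main}
Let $D$ be ample. Then $\overline D$ fails the Dirichlet property as soon as
one of the following conditions holds at some place $v$, finite or infinite.
\begin{enumerate}
\item The essential support $\Supp_{\ess}(\Prep(f))^{\an}_v$ contains
$Y^{\an}$ for some subvariety $Y\subseteq X_v$ with $\dim Y\geq1$.
\item The preperiodic points of $f$ in $X(\overline{K_v})$ have dense image in
$X_v^{\an}$.
\end{enumerate}
\end{Theorem}

Case (2) at an infinite place is \cite[Theorem~0.1]{CM}.

The idea is the following. Let $\overline E$ be an effective representative of
$\overline D$, and let $Z\not\subseteq\Supp(E)$ be a subvariety, of any
dimension, on which $f^m=f^n$ with $m>n$. By \eqref{eq:can}, the divisor
$(d^m-d^n)\overline E|_Z$ is principal. It is also effective, and therefore
zero. So the Green functions of $\overline E$ vanish at all preperiodic points
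outside $\Supp(E)$, and these points cannot approach $\Supp(E)$.

The proof in \cite{CM}, which is the only earlier one known to us, has four
ingredients:
\begin{enumerate}
\item[(a)] the height attached to $\overline D$, and its vanishing at
algebraic preperiodic points;
\item[(b)] a non-denseness lemma for points of non-positive height
\cite[Lemma~1.1]{CM};
\item[(c)] the finiteness of the locus $f^m=f^n$, proved from ampleness, and
the resulting algebraicity of preperiodic points over $\overline{K_v}$
\cite[Lemma~3.3 and Proposition~3.2]{CM};
\item[(d)] the positivity of an ample divisor on $Y$.
\end{enumerate}
Here Lemma~\ref{lem:zero} and the continuity of Green functions take the place
of (a), (b) and (c), and ampleness enters only through (d). Step (c) really is
absent: both of its statements are false in the generality in which our proof
works (Example~\ref{ex:abelian}).

The original proof is already short, and the saving consists of fewer steps,
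not of a new arithmetic input. The idea of playing the product formula against
the positivity of Green functions, and then passing to the closure, is due to
Chen and Moriwaki. When $Z$ is a point, our computation is a rearrangement of
theirs. The triviality of a canonical adelic line bundle at an algebraic
preperiodic point is recorded by Yuan and Zhang \cite[Corollary~6.4.3]{YZ}
(see also \cite[Corollary~2.2]{JSX}). Its geometric counterpart on the locus
$f^n=\mathrm{id}$ appears in Fakhruddin's proof of \cite[Theorem~5.1]{Fa}.
Lemma~\ref{lem:zero} is a variant of Kronecker's theorem on roots of unity.
What we add is to apply it on $Z$ whatever its dimension.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:zero}
and~\ref{sec:can}. Section~\ref{sec:inv} is a complement that plays no part in
that proof. Chen and Moriwaki later showed that the Dirichlet property holds
when $D$ is effective and ample and $f^*D=dD$ \cite[Theorem~1.1]{CM2}. We
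prove that, on a normal variety and up to $\RR$-linear equivalence, there is
no other ample case (Theorem~\ref{thm:inv}). To our knowledge this converse is
new.

\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\subsection*{Conventions and terminology}
A variety is an integral projective scheme over a field, and subvarieties are
closed. For an abelian group $G$ we put $G_\RR=G\otimes_{\mathbb Z}\RR$. The
functor $G\mapsto G_\RR$ is exact. Below, $Z$ is any variety over $K$, not
necessarily normal or geometrically integral.

\subsubsection{}\label{cv:points}
A \emph{place} $v$ of $K$ is a finite place or an embedding $K\to\CC$.
Accordingly, $K_v$ is the completion or $\CC$, and $Z_v^{\an}$ is the
Berkovich space or the space of complex points of $Z_v=Z\otimes_KK_v$. A point
$w\in Z(\overline{K_v})$ has an image $w^{\an}\in Z_v^{\an}$. If
$U\subseteq Z$ is open and non-empty, then $U_v^{\an}$ is open and dense in
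$Z_v^{\an}$ (for finite $v$, see \cite[Corollary~3.4.5]{Be}).

We write $\Prep(f)$ and $\Prep(f_v)$ for the sets of preperiodic points in
$X(\overline K)$ and $X(\overline{K_v})$. Let $P_v\subseteq\Prep(f_v)$ be the
union of the images of $\Prep(f)$ under all $K$-embeddings
$\overline K\to\overline{K_v}$. The \emph{essential support} is
\[
\Supp_{\ess}(\Prep(f))_v^{\an}
=\bigcap_{W}\overline{\{w^{\an}\mid w\in P_v\setminus W(\overline{K_v})\}},
\]
where $W$ runs over the proper closed subsets of $X$.

\subsubsection{}\label{cv:div}
An \emph{adelic divisor} $\overline E=(E,g)$ on $Z$ consists of
$E\in\Div(Z)_\RR$, where $\Div$ denotes Cartier divisors, and a Green function
$g_v$ for each place $v$. Thus $g_v+\log|t|_v^2$ extends continuously to
$U_v^{\an}$ whenever $t\in\Rat(Z)^\times_\RR$ is an equation of $E$ on an open
set $U$. One usually also requires invariance under complex conjugation and a
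model at almost all places. We never use these two conditions, so we do not
impose them. The \emph{support} $\Supp(E)$ is the closed set of points $z$
where a local equation does not lie in $(\OO_{Z,z}^\times)_\RR$. The
\emph{principal} adelic divisors are the
$\widehat{(u)}=((u),(-\log|u|_v^2)_v)$ with $u\in\Rat(Z)_\RR^\times$.

As in \cite{CM2}, $E$ is \emph{effective} if $E=\sum a_iE_i$ with $a_i>0$ and
effective Cartier divisors $E_i$.\footnote{On a normal variety this amounts to
the non-negativity of the Weil coefficients. Indeed, for Cartier divisors
$D_i$, the vectors $(b_i)$ such that $\sum b_iD_i$ has non-negative
coefficients form a rational polyhedral cone. It is generated by integer
vectors, and these give effective Cartier divisors.} The adelic divisor
$\overline E$ is \emph{effective} if moreover $g_v\geq0$ for all $v$. In this
case $g_v$ is locally the sum of a continuous function and
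$-\sum a_i\log|t_i|_v^2$, where $t_i$ is a regular equation of $E_i$. Hence
$\Supp(E)=\bigcup E_i$ and
\begin{equation}\label{eq:green}
g_v:Z_v^{\an}\to[0,+\infty]\ \text{ is continuous},\qquad
g_v^{-1}(+\infty)=\Supp(E)_v^{\an}.
\end{equation}

\subsubsection{}\label{cv:pull}
Let $\aPic(Z)$ be the real vector space of adelic divisors modulo principal
ones. Let $h:Z'\to Z$ be a morphism of varieties over $K$, and let $z$ be the
image of the generic point. If $z\notin\Supp(E)$, then $E$ is a real
combination of Cartier divisors avoiding $z$, so
$h^*\overline E=(h^*E,g\circ h)$ is defined. It is effective if $\overline E$
is effective. It is principal if $\overline E=\widehat{(u)}$, because then
$u\in(\OO_{Z,z}^\times)_\RR$. Every class has a representative whose support
avoids $z$: subtract $\widehat{(t)}$, where $t$ is a local equation at $z$.
Thus $\aPic$ is a contravariant functor.

\section{Effective principal divisors}\label{sec:zero}

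This section contains the only arithmetic step of the proof.

\begin{Lemma}\label{lem:zero}
On a variety $Z$ over $K$, an adelic divisor that is both effective and
principal is zero.
\end{Lemma}

\begin{proof}
Let $\widehat{(u)}$ be effective. In a projective embedding of $Z$, principal
divisors have degree zero and non-zero effective divisors have positive
degree. Hence $(u)=0$. The ring $L=H^0(Z,\OO_Z)$ is a number field, and
tensoring the exact sequence
\[
1\longrightarrow L^\times\longrightarrow\Rat(Z)^\times\longrightarrow\Div(Z)
\]
with $\RR$ gives $u\in L^\times_\RR$.

Each point of each $Z_v^{\an}$ induces a place of $L$. All places of $L$ arise
in this way, because $Z\otimes_{L,\tau}\overline{K_v}$ is non-empty for every
$K$-embedding $\tau:L\to\overline{K_v}$. Effectivity therefore gives
$|u|\leq1$ at every place of $L$. By the product formula, $|u|=1$ at every
place, so all the Green functions vanish.
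\end{proof}

\section{Canonical compactification}\label{sec:can}

In this section $\overline D$ is any adelic divisor on $X$ satisfying
\eqref{eq:can} with $d>1$. No positivity is required of $D$.

\begin{Proposition}\label{prop:vanish}
Suppose that $\overline E=(E,g)=\overline D+\widehat{(s)}$ is effective. Then
$g_v(w^{\an})=0$ for every place $v$ and every $w\in\Prep(f_v)$ outside
$\Supp(E)$.
\end{Proposition}

\begin{proof}
Choose $m>n\geq0$ with $f^m(w)=f^n(w)$. Let $\iota:Z\hookrightarrow X$ be the
closure of the image of $w:\Spec\overline{K_v}\to X$, with its reduced
structure. The equation $f^m=f^n$ defines a closed subscheme of $X$, so
$f^m\circ\iota=f^n\circ\iota$. By \eqref{eq:can} we have
$f^*[\overline E]=d[\overline E]$ in $\aPic(X)$. Therefore, in $\aPic(Z)$,
\[
d^m\iota^*[\overline E]=(f^m\circ\iota)^*[\overline E]
=(f^n\circ\iota)^*[\overline E]=d^n\iota^*[\overline E],
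\]
and $\iota^*[\overline E]=0$. Since $Z\not\subseteq\Supp(E)$, this class is
represented by the effective adelic divisor $\iota^*\overline E$, which is
zero by Lemma~\ref{lem:zero}. As $w\in Z(\overline{K_v})$, we get
$g_v(w^{\an})=0$.
\end{proof}

\begin{Theorem}\label{thm:general}
Assume that $\overline D$ has the Dirichlet property, and let $v$ be a place.
\begin{enumerate}
\item If $Y\subseteq X_v$ is a subvariety with
$Y^{\an}\subseteq\Supp_{\ess}(\Prep(f))_v^{\an}$, then the class of $D$ in
$\Pic(Y)_\RR$ is zero.
\item If $\Prep(f_v)$ has dense image in $X_v^{\an}$, then the class of $D$ in
$\Pic(X)_\RR$ is zero.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $\overline E=(E,g)$ as in Proposition~\ref{prop:vanish}, put
$W=\Supp(E)$, and let $A\subseteq X_v^{\an}$ be the closure of
\[
\{w^{\an}\mid w\in\Prep(f_v)\setminus W(\overline{K_v})\}.
\]
By the proposition and \eqref{eq:green}, $g_v$ equals $0$ on $A$ and $+\infty$
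on $W_v^{\an}$. So these two sets are disjoint.

In case (1), $Y^{\an}\subseteq A$ by the definition of the essential support.
Hence $Y\cap W_v=\emptyset$ and $E|_Y=0$. In case (2), $A=X_v^{\an}$, because
$(X\setminus W)_v^{\an}$ is open and dense. Hence $W=\emptyset$ and $E=0$.
Since $D$ and $E$ have the same class, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An ample $\RR$-Cartier divisor has positive degree on every curve, so its
class is non-zero on every subvariety of positive dimension of $X$ or $X_v$.
Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{Example}[Abelian schemes]\label{ex:abelian}
Let $X\to B$ be an abelian scheme of positive relative dimension over a smooth
projective curve, and let $f=[2]$. Let $D$ be a divisor of a symmetric,
relatively ample line bundle that is trivial along the zero section. Then
$f^*D$ is linearly equivalent to $4D$, and the class of $D$ in $\Pic(X)_\RR$
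is non-zero. Torsion points are dense in every complex fibre, so
$\overline D$ fails the Dirichlet property by Theorem~\ref{thm:general}(2).
Here the whole zero section is fixed by $f$. Thus the loci $f^m=f^n$ are
infinite, and there are transcendental preperiodic points.
\end{Example}

For non-ample examples of another kind, in which the class of $D$ contains no
effective divisor at all, see Pineiro \cite{Pi}.

\section{Totally invariant divisors}\label{sec:inv}

The proof of Theorem~\ref{thm:main} is now complete. In this section we use
Proposition~\ref{prop:vanish} at all places at once to find the exact
obstruction. We need two results that were not used above.
\begin{enumerate}
\item[(F)] \cite[Theorem~5.1]{Fa} Let $f$ be a dominant endomorphism of a
projective variety over an algebraically closed field. If
$f^*\mathcal L\otimes\mathcal L^{-1}$ is ample for some line bundle
$\mathcal L$, then the periodic points of $f$ are Zariski dense.
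\item[(L)] \cite{La} An irreducible closed subset of
$\mathbb G_{m,\overline\QQ}^N$ in which the torsion points are Zariski dense
is a translate of a subtorus by a torsion point.
\end{enumerate}
The use of (L) in the study of preperiodic points goes back at least to
Dvornicich and Zannier \cite{DZ}.

\begin{Theorem}\label{thm:inv}
Let $X$ be normal and let $D$ be ample. Then $\overline D$ has the Dirichlet
property if and only if $D$ is $\RR$-linearly equivalent to an effective
$\RR$-Cartier divisor $F$ with $f^*F=dF$.
\end{Theorem}

\begin{proof}
Sufficiency is contained in \cite[Theorem~1.1]{CM2}; here is a direct
argument. Let $\overline F=\overline D+\widehat{(s)}$ lie over $F$. Then
$f^*\overline F=d\overline F+\widehat{(c)}$ with $(c)=0$, so that
$c\in K_\RR^\times$. After adding $\widehat{(c)}/(d-1)$ to $\overline F$, its
Green functions satisfy $g_v=d^{-n}g_v\circ f^n$ for all $n$. They are bounded
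below because $F$ is effective, and hence they are non-negative.

For necessity, we may assume that $\overline D=(D,g)$ is itself effective,
after changing $\varphi$. The class of $f^*D-D$ is ample. This remains true
when $D$ is replaced by a nearby $\QQ$-divisor, so $\Prep(f)$ is Zariski dense
by (F). Let $\Gamma\subseteq\Rat(X)^\times$ be the group of functions whose
value is a root of unity at every point of $\Prep(f)$ outside some proper
closed subset. It is stable under $f^*$.

\begin{Claim}
The space $\Gamma_\RR$ is finite-dimensional and contains $\varphi$.
\end{Claim}

\begin{proof}
Take $\psi_1,\dots,\psi_N\in\Gamma$ with $N>\dim X$. The closure of the image
of $(\psi_i):X_{\overline K}\dashrightarrow\mathbb G_m^N$ is an irreducible
proper closed subset with dense torsion points. By (L), some non-trivial
monomial in the $\psi_i$ equals $1$. Hence $\dim\Gamma_\RR\leq\dim X$.

Write $\varphi=\prod\varphi_j^{a_j}$ with $\varphi_j\in\Rat(X)^\times$ and
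with real numbers $a_j$ that are linearly independent over $\QQ$. Let
$x\in\Prep(f)$ be a point where all the $\varphi_j$ are units and such that
$x,f(x)\notin\Supp(D)$. Proposition~\ref{prop:vanish} and the identity
\[
g_v\circ f=d\,g_v-\log|\varphi|_v^2
\]
give $|\varphi(x)|=1$ at every place of $K(x)$. By the $S$-unit theorem, an
element of $K(x)^\times_\RR$ is determined by its absolute values. So
$\prod\varphi_j(x)^{a_j}=1$ in $K(x)^\times_\RR$, and the independence of the
$a_j$ forces each $\varphi_j(x)$ to be a root of unity. Thus
$\varphi_j\in\Gamma$ for all $j$.
\end{proof}

Let $C$ be the set of effective divisors of the form $D+(s)$ with
$s\in\Gamma_\RR$. It contains $D$. By the claim, all the divisors $D+(s)$ are
supported on one finite set of prime divisors. They have the same degree, and
$C$ is cut out by the non-negativity of the coefficients. So $C$ is convex and
compact. The claim also shows that the linear map $F\mapsto d^{-1}f^*F$ sends
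$C$ into itself. Brouwer's fixed point theorem provides the required $F$.
\end{proof}

\begin{Example}[Projective line]
Let $f(z)=z+1/z$ on $\mathbb P^1_\QQ$, and let $D$ be ample. The complex
preperiodic points lie on the circle $i\RR\cup\{\infty\}$, because
$|\operatorname{Re}f(z)|>|\operatorname{Re}z|$ elsewhere. In particular they
are not dense. Nevertheless, $\overline D$ fails the Dirichlet property.
Indeed, the support of a divisor $F$ as in Theorem~\ref{thm:inv} would be a
non-empty finite set $S$ with $f^{-1}(S)=S$. Such a set is permuted by $f$ and
consists of critical points. But the critical points $\pm1$ are sent to
$\pm2$.
\end{Example}

\end{document}
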